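\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\numberwithin{equation}{section}

\begin{document}
\title{Fourfolds with positive orthogonal Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni, Wang and Zheng conjectured that a compact complex fourfold carries a K\"ahler metric with $Ric^\perp>0$ exactly when it is $\PP^4$, a quadric, or a del Pezzo fourfold. We prove the ``only if'' half and disprove the ``if'' half. First we construct such a metric on the Fermat cubic fourfold. Secondly we show that none exists on a del Pezzo fourfold of degree one. Finally we prove that a Fano fourfold of pseudo index three has index three, which gives the classification. Among rationally connected fourfolds, the resulting list is exactly the list of those carrying a conformally K\"ahler metric with $Ric^\perp>0$.
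\end{abstract}
\maketitle

\section{Introduction}

The \emph{orthogonal Ricci curvature} of a K\"ahler manifold $M^n$ in the direction of a nonzero $(1,0)$ vector $x$ is
\begin{equation}\label{def}
Ric^\perp(x,\bar x)=Ric(x,\bar x)-R(x,\bar x,x,\bar x)/|x|^2 .
\end{equation}
A compact K\"ahler manifold with $Ric^\perp>0$ is projective by Ni and Zheng \cite{NZ}, simply connected by Ni \cite{Ni}, and rationally connected by S.~Zhang and X.~Zhang \cite{ZZ}. Following Ni, Wang and Zheng \cite{NWZ}, let $\mathcal M_n^\perp$ be the class of compact complex $n$-folds admitting such a metric. They showed that $\mathcal M_3^\perp$ consists of $\PP^3$ and the quadric $\mathbb Q^3$. In dimension four they proved \cite[Theorem 1.9]{NWZ} that \emph{a member of $\mathcal M_4^\perp$ is either $\PP^2\times\PP^2$, or a Fano manifold with $b_2=1$ and pseudo index at least $3$.}

Here the \emph{degree} of a curve $C$ is $-K_M\cdot C$, the \emph{pseudo index} is the least degree of a rational curve, and the \emph{index} is the largest integer dividing $-K_M$ in the Picard group. Fourfolds of index three are called \emph{del Pezzo}. By Fujita \cite{Fu} they are the following, where $d=(-K_M/3)^4$:

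$\bullet$ $d=1$: a sextic $X_6\subset\PP(1,1,1,1,2,3)$;

$\bullet$ $d=2$: a double cover $X_4$ of $\PP^4$ branched along a quartic;

$\bullet$ $d=3$: a cubic $X_3\subset\PP^5$;

$\bullet$ $d=4$: an intersection of two quadrics $X_{2,2}\subset \PP^6$;

$\bullet$ $d=5$: a linear section $Y$ of $Gr(2,5)\subset\PP^9$;

$\bullet$ $d=6$: $\PP^2\times\PP^2$.

\noindent Conjecture 1.10 of \cite{NWZ} predicts that $\mathcal M_4^\perp$ consists of $\PP^4$, $\mathbb Q^4$ and all of these. The purpose of this paper is to decide both implications of that conjecture.

We begin with existence. To our knowledge, the only members of $\mathcal M_4^\perp$ found so far are the symmetric spaces $\PP^4$, $\mathbb Q^4$ and $\PP^2\times\PP^2$.

\begin{theorem}\label{cubic}
The Fermat cubic fourfold admits a K\"ahler metric with $Ric^\perp>0$. Hence so does every cubic fourfold sufficiently close to it.
\end{theorem}

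In the opposite direction, cusps of rational curves give an obstruction.

\begin{theorem}\label{sextic}
No del Pezzo fourfold of degree $d=1$ admits a K\"ahler metric with $Ric^\perp>0$. In particular, Conjecture 1.10 of \cite{NWZ} is false.
\end{theorem}

The other half of the conjecture is true. This is our main result.

\begin{theorem}\label{main}
A compact K\"ahler fourfold with $Ric^\perp>0$ is biholomorphic to one of
\begin{equation}\label{list}
\PP^4,\quad \mathbb Q^4,\quad X_4,\quad X_3,\quad X_{2,2},\quad Y,\quad \PP^2\times\PP^2 .
\end{equation}
\end{theorem}

Fano $n$-folds of pseudo index at least $n$ are projective spaces or quadrics, by Cho, Miyaoka and Shepherd-Barron \cite{CMSB} and by Dedieu and H\"oring \cite{DH}, following Miyaoka \cite{Mi}. The case of pseudo index $n-1$ and $b_2=1$ is recorded as open by Gachet \cite{Ga} and Watanabe \cite{Wa}. Theorem \ref{main} rests on its solution in dimension four.

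\begin{theorem}\label{index}
Let $M$ be a Fano manifold of dimension $n\ge4$ with $b_2=1$ and pseudo index $n-1$. Then every curve in $M$ has degree divisible by $n-1$. If $n=4$, then $M$ is a del Pezzo fourfold.
\end{theorem}

Formula (\ref{def}) also makes sense for a Hermitian metric, with $R$ the Chern curvature and $Ric$ the first Chern--Ricci form (see \cite{BT}). In that setting the list (\ref{list}) is exact.

\begin{theorem}\label{herm}
For a rationally connected projective fourfold $M$ the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is one of the manifolds (\ref{list});
\item[(b)] $M$ admits a globally conformally K\"ahler metric with $Ric^\perp>0$;
\item[(c)] $M$ admits a Hermitian metric with $Ric^\perp>0$;
\item[(d)] $\bigwedge^3T_M$ is ample;
\item[(e)] $\bigwedge^3T_M$ is strictly nef.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (e) answers, in dimension four, a question of Gachet \cite{Ga}, who treated $b_2>1$ and noted the examples $X_3$ and $X_{2,2}$. Degree one is likewise the exceptional del Pezzo case in Campana and Peternell's classification of threefolds with nef $\bigwedge^2T_M$ \cite{CP}.

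We do not determine $\mathcal M_4^\perp$ completely. The existence of a \emph{K\"ahler} metric with $Ric^\perp>0$ remains undecided on $X_4$, $X_{2,2}$, $Y$, and on the cubics not covered by Theorem \ref{cubic}. Theorem \ref{herm} shows that any obstruction would have to use the K\"ahler condition, and suggests the following correction.

\begin{conjecture}
Every manifold in (\ref{list}) belongs to $\mathcal M_4^\perp$.
\end{conjecture}

\section{The Fermat cubic}

We normalize curvature so that the metric with potential $\log(1+|z|^2)$ has holomorphic sectional curvature $2$. Our metric is a K\"ahler quotient. We first recall the relevant case of O'Neill's formula, with a proof to fix the constants.

\begin{lemma}\label{oneill}
Let $W\to X$ be a principal $\CC^*$-bundle with generating holomorphic vector field $\xi$. Let $\Phi$ be an $S^1$-invariant K\"ahler potential on $W$, put $\mu=\xi\Phi$, and suppose that every fiber meets $\{\mu=L\}$. Define $A$ by $\langle Ax,y\rangle=\partial\bar\partial\mu(x,\bar y)$. At a point with $\mu=L$, identify $T_X$ with $\xi^\perp$. Then the quotient metric on $X$ satisfies
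$$R^X(x,\bar x,y,\bar y)=R^W(x,\bar x,y,\bar y)+\frac{\langle Ax,x\rangle\langle Ay,y\rangle+|\langle Ax,y\rangle|^2}{|\xi|^2}.$$
\end{lemma}

\begin{proof}
Take a base coordinate $w$ and a fiber coordinate $\lambda$ such that the point is $(0,1)$. Write $\Phi=\Phi(w,t)$ with $t=\log|\lambda|^2$, so that $\mu=\Phi_t$ and $|\xi|^2=\Phi_{tt}$. The quotient metric has potential $\min_t(\Phi(w,t)-Lt)$.

After multiplying $\lambda$ by a holomorphic unit, the function $m(w)=\Phi_t(w,0)-L$ has no holomorphic terms of degree at most two. At our point the slice $\{\lambda=1\}$ is then orthogonal to $\xi$ and has zero second fundamental form, and $m=\langle Aw,w\rangle+O(|w|^3)$. The quotient potential is therefore
$$\Phi(w,0)-\frac{\langle Aw,w\rangle^2}{2|\xi|^2}+O(|w|^5).$$
This gives the formula for $x=y$, and polarization gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
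\emph{Step 1: the metric.} Define a smooth function $r\ge0$ on $\CC$ by $r(1+3r)^{1/3}=|z|^2$. Consider the metric $g\,|dz|^2$ with $g=(1+3r)^{2/3}$, and put
$$\Theta=g|z|^2=r(1+3r),\qquad \mu=r+2r^2,\qquad u=\frac1{1+4r}.$$
With $t=\log|z|^2$ we have $dr/dt=u\Theta$. Hence
$$\frac{d\mu}{dt}=\Theta,\qquad A:=\frac{d\Theta}{d\mu}=\frac{3-u}2,\qquad \frac{dA}{d\mu}=2u^3 .$$
So $\mu$ is the moment map of the rotation, $\partial_z\partial_{\bar z}\mu=Ag$, and $z\partial_z\log g=A-1$. The curvature is $-2u^3$.

Give $\CC^6$ the product of six copies of this metric, and let a subscript $i$ refer to the $i$-th factor. Let $F=\sum z_i^3$ and $W=\{F=0\}\setminus\{0\}$. We give the Fermat cubic $X=W/\CC^*$ the quotient metric at the level
$$\sum\mu_i=L:=\tfrac{39}{32}.$$

\emph{Step 2: the curvature.} Fix a point of this level set and use the unitary frame $e_i=g_i^{-1/2}\partial/\partial z_i$. Put
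$$S=\sum r_i^2,\qquad G=|\xi|^2=\sum\Theta_i=L+S .$$
Since $|z_i|^6=r_i^2\Theta_i$, we have $|dF(e_i)|^2=9r_i^2$. The space $T_X$ is the orthogonal complement of $\xi$ and of the normal vector of $W$, and these two are orthogonal. So the projection of $e_i$ to $T_X$ has squared length
\begin{equation}\label{P}
P_i=1-\frac{\Theta_i}G-\frac{r_i^2}S\ \ge0 .
\end{equation}
The Hessian $\nabla dF$ is diagonal, with $\nabla dF(e_i,e_i)=3z_i(3-A_i)/g_i$. Thus the second fundamental form of $W$ is $\sum b_ix_iy_i$, where
$$|b_i|^2=\frac{(3-A_i)^2r_i^2}{\Theta_iS}=\frac{(1-u_i)(3+u_i)}{4S}.$$
Let $A=\operatorname{diag}(A_i)$. The Gauss equation and Lemma \ref{oneill} give
$$R^X(x,\bar x,y,\bar y)\ge\frac{\langle Ax,x\rangle\langle Ay,y\rangle}G-\sum2u_i^3|x_i|^2|y_i|^2-\Big|\sum b_ix_iy_i\Big|^2 .$$

Take $|x|=1$ and sum over a unitary basis $y$ of the three dimensional space $x^\perp\subset T_X$. The sum of the $\langle Ay,y\rangle$ is at least the sum of the three smallest $A_i$, which we call $3+\sigma$; note that $\sigma\geq 0$. The sum of the $|y_i|^2$ is at most $P_i$. By Bessel's inequality, the last terms add up to at most $\sum|b_i|^2|x_i|^2$. Therefore
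$$Ric^\perp(x,\bar x)\ge\sum_i|x_i|^2\Big(\frac{A_i(3+\sigma)}G-2u_i^3P_i-|b_i|^2\Big).$$
Now $16u^3\Theta=u(1-u)(3+u)$ and $16u^3r^2=u(1-u)^2$. So the bracket equals $\Psi(u_i)/(8G)$, where
\begin{equation}\label{Psi}
\Psi(u)=4(3-u)(3+\sigma)-16Gu^3+u(1-u)(3+u)-\frac GS(6-5u-u^3).
\end{equation}
It suffices to prove that $\Psi(u_i)>0$ for all $i$.

\emph{Step 3: bounds on $S$, $\sigma$ and the $u_i$.} Since $\sum r_i=L-2S$, the Cauchy--Schwarz inequality gives $(L-2S)^2\le6S$. This forces $S>0.144$.

Let $r_1$ be the largest $r_i$. The quotients $r^2/\mu$ and $\Theta/\mu$ increase with $r$, so
$$S\le L\,r_1^2/\mu_1,\qquad G\le L\,\Theta_1/\mu_1 .$$
Then (\ref{P}) gives $\mu_1\le L/2$, whence $r_1<0.356$. We conclude that
\begin{equation}\label{range}
0.41<u_i\le1,\qquad 0.144<S<0.26,\qquad G<\tfrac32 .
\end{equation}
We also have the identity $S=\frac9{64}+\frac23\sum(r_i-\frac18)^2$. If $u_1<0.47$, then $r_1>0.2819$, so
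\begin{equation}\label{case}
u_1<0.47\ \Longrightarrow\ S>0.157 .
\end{equation}
Finally, $(8r-1)^2\ge0$ yields both
$$A-1=\frac{2r}{1+4r}\ge\frac{16}9r(1-2r)\qquad\text{and}\qquad 0\ge\frac{16}9r(1-2r)-\frac29 .$$
Apply the first to the three smallest $r_i$, apply the second to the other three, and add:
\begin{equation}\label{sigma}
\sigma\ge\frac{16}9(L-4S)-\frac23=\frac32-\frac{64}9S .
\end{equation}

\emph{Step 4: positivity.} Since $S>1/16$, we have
$$\Psi''(u)=-4-6u(16G+1-G/S)<0\qquad\text{on }[0,1].$$
Also $\Psi(1)\ge24-16G>0$. Inserting (\ref{sigma}) and $G=L+S$ in (\ref{Psi}) gives
\begin{align*}
\Psi(0.47)&\ge40.83-73.63\,S-4.322/S,\\
\Psi(0.41)&\ge42.21-74.78\,S-4.731/S .
\end{align*}
Both right hand sides are concave in $S$. The first exceeds $0.2$ at $S=0.144$ and $5$ at $S=0.26$. The second exceeds $0.3$ at $S=0.157$ and $4$ at $S=0.26$.

If $u_1\ge0.47$, then $\Psi>0$ on $[0.47,1]$ by (\ref{range}) and concavity. If $u_1<0.47$, then $\Psi>0$ on $[0.41,1]$ by (\ref{range}), (\ref{case}) and concavity. In both cases the interval contains every $u_i$, so $Ric^\perp>0$.

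The metric extends to a smooth family of K\"ahler metrics on nearby cubics, by the stability theorem of Kodaira and Spencer. Since $Ric^\perp>0$ is an open condition, the last assertion follows.
\end{proof}

\section{Ramified curves and the del Pezzo fourfolds of degree one}

The next lemma is \cite[Theorem 4.2]{NWZ} with the ramification term retained. The idea of the proof is the same.

\begin{lemma}\label{ram}
Let $M$ be a Hermitian manifold with $Ric^\perp>0$. Let $f:C\to M$ be a nonconstant holomorphic map from a compact Riemann surface of genus $\gamma$, and let $D$ be the zero divisor of $df$. Then
$$-K_M\cdot f_*C\ge3-2\gamma+\deg D .$$
\end{lemma}

\begin{proof}
The map $df$ embeds $T_C(D)$ as a subbundle of $f^*T_M$. Let $Q$ be the quotient. Curvature decreases in subbundles. So, away from $D$, the curvature of $\det Q$ evaluated on a tangent vector $v\neq0$ of $C$ is at least $Ric^\perp(f_*v,\overline{f_*v})>0$. Hence
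$$0<\deg Q=-K_M\cdot f_*C-(2-2\gamma+\deg D).\qedhere$$
\end{proof}

We only need genus zero, that is, the condition
\begin{equation}\label{star}
-K_M\cdot f_*\PP^1\ge3+\deg D\quad\text{for every nonconstant } f:\PP^1\to M .
\end{equation}

\begin{proposition}\label{cusp}
No del Pezzo fourfold $X_6$ of degree one satisfies (\ref{star}).
\end{proposition}

\begin{proof}
Let $x=(x_0,\dots,x_3)$, $w$, $y$ be coordinates of weights $1$, $2$, $3$. The hypersurface $X_6$ misses the singular points of $\PP(1,1,1,1,2,3)$. Completing the square and the cube, we may write it as
$$y^2=w^3+f_4(x)w+f_6(x),$$
where $f_k$ is a form of degree $k$, and $-K_{X_6}=\OO(3)$. Choose $p\in\CC^4\setminus\{0\}$ with $f_4(p)=f_6(p)=0$. Then
$$f([s:t])=[sp:t^2:t^3]$$
defines a morphism $\PP^1\to X_6$ with $f^*\OO(1)=\OO(1)$, so $-K_{X_6}\cdot f_*\PP^1=3$. But $df$ vanishes at $t=0$, so $\deg D\ge1$.
\end{proof}

Theorem \ref{sextic} follows from Lemma \ref{ram} and Proposition \ref{cusp}.

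\section{Fano manifolds of pseudo index $n-1$}

By a \emph{family} of rational curves we mean an irreducible component $V$ of the normalized space $\mathrm{RatCurves}^n(M)$ of \cite{Ko}. It is \emph{unsplit} if it is proper. The locus of $V$ is the union of its members, and $V_x$ denotes the members through $x$. We use the following facts about an unsplit family of degree $k$ on a projective manifold $M^n$.

\begin{enumerate}
\item[(F1)] For $x$ in the locus of $V$, we have
$\dim\mathrm{Locus}(V)+\dim\mathrm{Locus}(V_x)\ge n+k-1$ \cite[IV.2.6]{Ko}.
\item[(F2)] If $V$ covers $M$, then $\dim V=n+k-3$. A general member $f:\PP^1\to M$ is an immersion with $f^*T_M\cong\OO(2)\oplus\OO(1)^{k-2}\oplus\OO^{n+1-k}$ \cite[IV.2.9]{Ko}.
\item[(F3)] If $V$ covers $M$ and $x$ is general, then every member of $V_x$ is immersed at $x$, and only finitely many have a given tangent direction there \cite[Theorems 3.3, 3.4]{Ke}.
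\item[(F4)] If two general points of $M$ lie on a member of $V$, then $M\cong\PP^n$ \cite{CMSB}.
\end{enumerate}

The key step concerns $k=n$. In this case the tangent directions of the family form a divisor in the projectivized tangent bundle. The strategy of computing the class of this divisor is taken from \cite{DH}, where all rational curves are assumed to have degree at least $n$. We must allow curves of smaller degree, and we use only intersection theory on the universal family.

\begin{proposition}\label{key}
Let $M$ be a Fano manifold of dimension $n\ge3$ with $b_2=1$, covered by an unsplit family $V$ of rational curves of degree $n$. Then some line bundle has degree $1$ or $2$ on the members of $V$.
\end{proposition}

\begin{proof}
Let $\rho:U\to V$ be the universal $\PP^1$-bundle and $e:U\to M$ the evaluation map. After a generically finite base change we may assume that $V$ is smooth and projective, and that $U=\PP(\mathcal F)$ for a rank two vector bundle $\mathcal F$. By (F2), $\dim V=2n-3$. Put $h=-K_M/n$ and $\psi=K_{U/V}$. We omit pullbacks from the notation.

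Let $\pi:\mathbf P\to M$ be the bundle of lines in $T_M$, and let $\zeta$ be the class of the dual of the tautological subbundle. Write $v>0$ for the number $h^n$ on $M$. On $\mathbf P$ we have
\begin{equation}\label{segre}
\zeta^{n-1}h^n=v,\qquad \zeta^nh^{n-1}=K_M\cdot h^{n-1}=-nv .
\end{equation}

The differential $T_{U/V}\to e^*T_M$ defines a rational map $U\dashrightarrow\mathbf P$. Blowing up its zero scheme, we get a morphism $\tau:\widetilde U\to\mathbf P$ and an effective Cartier divisor $E$ on $\widetilde U$ with
$$\psi=\zeta+E .$$
By (F3), $E$ does not dominate $M$ and $\tau$ is generically finite onto its image. So $\mathcal C=\tau(\widetilde U)$ is a prime divisor dominating $M$. Write $\OO(\mathcal C)=\OO(\delta)\otimes\pi^*N$ with $\delta\ge1$. Since $b_2=1$, we have $N\equiv\nu h$, where $\nu\in\mathbb Z$ is the degree of $N$ on the members of $V$. We claim that
\begin{equation}\label{two}
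2\delta-2\le\nu\le\delta .
\end{equation}

\emph{The lower bound.} Let $f$ be a general member of $V$, and let $\tilde f:\PP^1\to\mathcal C$ be its lift by tangent directions. Then $\tilde f^*\OO(\mathcal C)$ has degree $\nu-2\delta$. By (F2),
$$\tilde f^*T_{\mathbf P/M}=\mathrm{Hom}(T_{\PP^1},f^*T_M/T_{\PP^1})\cong\OO(-1)^{n-2}\oplus\OO(-2).$$
Let $s$ be the section defining $\mathcal C$. At a general point of $\mathcal C$ the map $\mathcal C\to M$ is a submersion, so $ds$ does not vanish on $T_{\mathbf P/M}$ there. Thus $ds$ gives a nonzero map $\tilde f^*T_{\mathbf P/M}\to\tilde f^*\OO(\mathcal C)$, and $\nu-2\delta\ge-2$.

\emph{The upper bound.} The class $h$ has degree one on the fibers of $\rho$. So it is the tautological class of a $\mathbb Q$-twist of $\mathcal F$. If $c_1,c_2$ are the Chern classes of this twist, then
$$\psi=c_1-2h,\qquad h^2-c_1h+c_2=0 .$$
Since $h$ is nef, so is $c_1$ \cite[\S6.2]{La}. Hence $\psi+mh$ is nef for $m\ge2$.

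Moreover $h(\psi+h)=c_2$ comes from $V$, so its $(n-1)$-st power vanishes. As $h^{n+1}=0$, this says
\begin{equation}\label{ident}
\psi^{n-1}h^{n-1}+(n-1)\psi^{n-2}h^n=0 .
\end{equation}

We now compare $\psi$ with $\zeta$ on $\widetilde U$. Since $E$ misses the general fiber over $M$, we have $\psi^{n-2}h^n=\zeta^{n-2}h^n$. For large $m$, both $a=\psi+mh$ and $b=\zeta+mh$ are nef. Hence
$$(\psi^{n-1}-\zeta^{n-1})h^{n-1}=(a^{n-1}-b^{n-1})h^{n-1}=E\cdot\sum_{i+j=n-2}a^ib^jh^{n-1}\ge0 .$$
So (\ref{ident}) gives $\zeta^{n-1}h^{n-1}+(n-1)\zeta^{n-2}h^n\le0$ on $\widetilde U$. Pushing forward to $\mathbf P$ and using (\ref{segre}), we obtain
$$0\ge(\delta\zeta+\nu h)\big(\zeta^{n-1}h^{n-1}+(n-1)\zeta^{n-2}h^n\big)=(\nu-\delta)v .$$
This proves (\ref{two}).

It follows that $(\delta,\nu)$ is $(1,0)$, $(1,1)$ or $(2,2)$. In the first case $N$ is trivial and $s$ is a nonzero holomorphic $1$-form, which cannot exist on a Fano manifold. So $\nu$ is $1$ or $2$.
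\end{proof}

\section{Proof of Theorems \ref{index} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{index}]
Suppose that $M$ contains a rational curve of degree $k\in\{n,n+1\}$, and let $V$ be a family containing it. A reducible or nonreduced limit of members of $V$ would have degree at least $2(n-1)>n+1$. So $V$ is unsplit. By (F1), $2\dim\mathrm{Locus}(V)\ge2n-1$, so $V$ covers $M$.

If $k=n+1$, then (F1) and (F4) give $M\cong\PP^n$, which has the wrong pseudo index. If $k=n$, then Proposition \ref{key} gives a line bundle $N\equiv-\frac\nu nK_M$ with $\nu\in\{1,2\}$. On a rational curve of degree $n-1$ it has degree $\nu(n-1)/n$, which is not an integer. So both cases are impossible.

Thus every rational curve of degree at most $n+1$ has degree $n-1$. By bend and break \cite[II.5]{Ko}, any rational curve is numerically equivalent to a sum of rational curves of degree at most $n+1$. So its degree is divisible by $n-1$. Tian and Zong \cite{TZ} proved that on a rationally connected projective manifold every $1$-cycle is rationally equivalent to an integral combination of rational curves. Fano manifolds are rationally connected, so the first assertion follows.

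Now let $n=4$. H\"oring and Voisin \cite{HV} proved that $H^6(M,\mathbb Z)$ is generated by classes of curves for every Fano fourfold. By Poincar\'e duality, the ample generator of $\mathrm{Pic}(M)=H^2(M,\mathbb Z)$ therefore has degree one on some integral $1$-cycle $Z$. The index equals $-K_M\cdot Z$, so it is divisible by $3$. It also divides the pseudo index. Hence it equals $3$.
\end{proof}

\begin{corollary}\label{class}
A rationally connected projective fourfold satisfying (\ref{star}) is one of the manifolds (\ref{list}).
\end{corollary}

\begin{proof}
All rational curves have degree at least $3$. By \cite[Theorem 1.3]{Ga}, a rationally connected fourfold with this property is $\PP^2\times\PP^2$ or is Fano with $b_2=1$. Consider the second case. If the pseudo index is at least $4$, then $M$ is $\PP^4$ or $\mathbb Q^4$ by \cite{DH}. If it is $3$, then $M$ is del Pezzo by Theorem \ref{index}, and Proposition \ref{cusp} excludes $d=1$.
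\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold is Fano by \cite[Theorem 1.9]{NWZ}, hence rationally connected. It satisfies (\ref{star}) by Lemma \ref{ram}. Now apply Corollary \ref{class}.
\end{proof}

\section{Appendix: Hermitian metrics with $Ric^\perp>0$}

Here we prove Theorem \ref{herm}. Clearly (b) implies (c), and (d) implies (e). Condition (c) gives (\ref{star}) by Lemma \ref{ram}. So does (e), because the line bundle $\det Q$ in the proof of that lemma is a quotient of $f^*\bigwedge^3T_M$ and so has positive degree. By Corollary \ref{class}, each of (c) and (e) implies (a). It remains to deduce (b) and (d) from (a).

The following lemma uses the standard conformal change formula, as in \cite[\S6]{CLT}.

\begin{lemma}\label{conf}
Let $(M^n,\omega)$ be a compact K\"ahler manifold with $n\geq 2$. Suppose that a closed real $(1,1)$-form $\alpha$, cohomologous to the Ricci form, satisfies
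\begin{equation}\label{alpha}
R(x,\bar x,x,\bar x)<\alpha(x,\bar x)|x|^2\qquad\text{for all }x\ne0 .
\end{equation}
Then some metric $e^\varphi\omega$ has $Ric^\perp>0$.
\end{lemma}

\begin{proof}
Choose $\varphi$ with $Ric(\omega)-\alpha=(n-1)\ddb\varphi$. Passing from $\omega$ to $e^\varphi\omega$ subtracts $n\varphi_{x\bar x}$ from $Ric(x,\bar x)$, and subtracts $\varphi_{x\bar x}$ from $R(x,\bar x,x,\bar x)/|x|^2$. So the new orthogonal Ricci curvature is $\alpha(x,\bar x)-R(x,\bar x,x,\bar x)/|x|^2>0$.
\end{proof}

Let $M$ be in (\ref{list}), and write $-K_M=\OO(k)$, where $k\ge3$ is the index. Then $\bigwedge^3T_M=\Omega_M(k)$. So for (d) it is enough to show that $\Omega_M(2)$ is nef.

Unless $M=X_4$, the bundle $\OO(1)$ is very ample \cite{Fu}. The induced Fubini--Study metric $\omega$ has holomorphic sectional curvature at most $2$, so (\ref{alpha}) holds with $\alpha=k\omega$. Also $\Omega_M(2)$ is a quotient of the globally generated bundle $\Omega_{\PP^N}(2)|_M$. This proves (b) and (d) in these cases.

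Finally, $X_4$ is isomorphic to the hypersurface $\{y^2=\epsilon f_4(x)\}$ in the total space $\mathcal T$ of $\OO_{\PP^4}(2)$, for any $\epsilon>0$. The restriction of $\Omega_{\mathcal T}(2)$ to $X_4$ is an extension of $\OO$ by the pullback of $\Omega_{\PP^4}(2)$. So it is nef, and so is its quotient $\Omega_{X_4}(2)$. This proves (d).

For (b), let $\|y\|$ be the Fubini--Study norm on $\OO(2)$, and consider on $\mathcal T$ the forms
$$\omega=\omega_{FS}+\ddb\|y\|^2,\qquad \alpha=3\omega_{FS}+9\ddb\|y\|^2 .$$
By homogeneity, at any point of the zero section $\omega$ has the local potential
$$\log(1+|z|^2)+\frac{|y|^2}{(1+|z|^2)^{2}}=|z|^2+|y|^2-\tfrac12|z|^4-2|z|^2|y|^2+\cdots .$$
Take a nonzero vector $x$ there whose base and fiber components have squared lengths $a$ and $b$. Then
$$R(x,\bar x,x,\bar x)=2a^2+8ab<(3a+9b)(a+b)=\alpha(x,\bar x)|x|^2 .$$
So $\omega$ is K\"ahler and (\ref{alpha}) holds on a neighborhood of the zero section. This neighborhood contains $X_4$ when $\epsilon$ is small. By the Gauss equation, (\ref{alpha}) passes to $X_4$, where $\alpha$ is cohomologous to the Ricci form. Lemma \ref{conf} gives (b), and the proof of Theorem \ref{herm} is complete. \qed

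\end{document}
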